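\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\title{Nearly linear Boolean functions on product spaces:\\ optimal constants and the OR/AND conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein and Safra proved that if a sum $S$ of independent random variables has a nearly constant absolute value, then one summand carries nearly all of its variance. We find the optimal constant in their inequality. It is $8$, where they obtained $61440$. We deduce this from the stronger inequality
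\[
\sum_{i<j}\Var X_i\cdot\Var X_j\le 4\,\E[S^2]\cdot\Var|S|,
\]
which is also sharp. The optimal constant in their FKN theorem for Boolean functions is $8$ as well.

These statements lose a factor of the variance, and Rubinstein and Safra conjectured a structure theorem without this loss. We prove their conjecture in its stronger form, on every product probability space. A Boolean function that is $\epsilon$-close to a sum of functions of single coordinates is $14\epsilon$-close to an OR or an AND of such functions. It is also $(2\epsilon+O(\epsilon^2))$-close to one, and both the constant $2$ and the order of the error term are optimal.
\end{abstract}

\section{Introduction}

Call a function on a product probability space \emph{linear} if it is a sum of functions that each read one coordinate. A Boolean function can be linear only in a trivial way: at most one summand is non-constant, so the function is a constant or a \emph{dictatorship}. On the uniform cube, Friedgut, Kalai and Naor showed that this observation is stable. Throughout, ``$\epsilon$-close'' refers to the squared $L^2$ distance.

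\begin{theorem*}[FKN Theorem \cite{FKN}, informal]
A Boolean function on $\{\pm1\}^n$ that is $\epsilon$-close to linear is $O(\epsilon)$-close to a constant or to a dictatorship.
\end{theorem*}

\subsection{General product spaces}

The picture changes once a coordinate can carry a rare event, as it does when it stands for a whole block of bits. Take the OR of two independent events of probability $p$. It differs from their sum only with probability $p^2$, but its distance from every dictatorship is of order $p$.

Rubinstein and Safra \cite{RS} showed that this is the worst possible order of magnitude. A Boolean function $f$ that is $(\epsilon\cdot\Var f)$-close to linear is $61442\,\epsilon$-close to a function of one coordinate. They derived this from their main theorem, a lower bound on $\Var|S|$ for sums $S$ of independent random variables. They also conjectured that ORs and ANDs are the only reason for the factor $\Var f$.

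\subsection{Our results}

We answer two questions.

\begin{enumerate}
\item What are the true constants in the results of \cite{RS}?

\begin{theorem*}[Theorems \ref{thm:sum} and \ref{thm:dict}, informal]
The main theorem of \cite{RS} and its corollary for Boolean functions both hold with the constant $8$, and with no smaller constant.
\end{theorem*}

So the OR of two rare events is extremal even at the level of the constant.

\item What does $f$ look like when it is only $\epsilon$-close to linear, with no assumption on its variance?

\begin{theorem*}[Theorem \ref{thm:or}, informal]
On any product space, a Boolean function that is $\epsilon$-close to linear is $\min\{14\epsilon,\,2\epsilon+O(\epsilon^2)\}$-close to an OR or an AND of Boolean functions of single coordinates.
\end{theorem*}

This proves both conjectures of \cite{RS}. The bound $2\epsilon+O(\epsilon^2)$ is optimal. We do not determine the best constant that is valid for all $\epsilon$ at once; we show that it lies between $2\pi/(\pi-2)\approx5.50$ and $14$.
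\end{enumerate}

The proofs are self-contained and use neither hypercontractivity nor any earlier form of the FKN Theorem.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:related} reviews earlier work. The results are stated in Section \ref{sec:results}, and Section \ref{sec:outline} presents the three lemmas behind them. The proofs are in Section \ref{sec:proofs}, except for one estimate that is deferred to Section \ref{sec:technical}. Section \ref{sec:tight} gives the extremal examples, and Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The orthogonal decomposition}

Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of arbitrary probability spaces, and let $\|\cdot\|$ be the $L^2$ norm. Every $f\in L^2(\Omega)$ has a unique Efron--Stein decomposition
\[
f=\sum_{A\subseteq[n]}f_A,
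\]
where $f_A$ depends only on $(x_i)_{i\in A}$ and has mean zero in each of these variables when the others are fixed (see \cite[Chapter 8]{OD}). Any two functions of this kind that belong to different sets $A$ are orthogonal. We have $f_\emptyset=\E f$, and we write $f_i=f_{\{i\}}=\E[f\mid x_i]-\E f$ and $f_{ij}=f_{\{i,j\}}$. The squared distance from $f$ to the space of linear functions is
\[
W(f)=\sum_{|A|\ge2}\|f_A\|^2 .
\]

In the setting of \cite{RS}, the bits of $\{\pm1\}^m$ are partitioned into blocks $I_1,\dots,I_n$. This is the case $\Omega_j=\{\pm1\}^{I_j}$. There $f_j=\sum_{\emptyset\ne S\subseteq I_j}\hat f(S)\chi_S$, and $W(f)$ is the Fourier weight of the sets that meet at least two blocks.

\subsection{ORs and ANDs}

A function is \emph{Boolean} if it takes values in $\{\pm1\}$, and $-1$ stands for ``true''. Let $\G$ be the class of all functions
\[
\mathrm{OR}\bigl(h_1(x_1),\dots,h_n(x_n)\bigr)\qquad\text{and}\qquad\mathrm{AND}\bigl(h_1(x_1),\dots,h_n(x_n)\bigr),
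\]
where the $h_i\colon\Omega_i\to\{\pm1\}$ are measurable and may be constant. This class is closed under negation and contains the constants and the dictatorships. We set $\sign0=1$. All constants hidden in $O(\cdot)$ are absolute.

\section{Related Work}\label{sec:related}

The closest earlier result is the following.

\begin{theorem*}[{\cite[Theorem 4.1]{RS}}]
Let $X_1,\dots,X_n$ be independent, and let their sum $S$ have mean $E$ and variance $V$. There are a universal constant $K_2\le61440$ and an index $k$ such that
\[
\Var|S|\ge\frac{V\cdot\Var\sum_{i\ne k}X_i}{K_2\,(V+E^2)} .
\]
\end{theorem*}

Jendrej, Oleszkiewicz and Wojtaszczyk \cite{JOW} independently proved an inequality of this type by another method. They also showed that the factor $V/(V+E^2)$ can be dropped when the summands are symmetric. Nayar \cite{Nayar} treated the biased cube. Recently Wu and Feng \cite{WF} used the method of \cite{JOW} to prove a one-coordinate approximation lemma for product measures, with an application to cross-intersecting families. More precise results are available for uniform bits; see \cite{JOW,OD,Yu}. In particular, the distance in the FKN Theorem is then $\epsilon+O(\epsilon^2\log(1/\epsilon))$.

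Approximation by an OR was known on several particular domains. Filmus proved it for the slice and the $p$-biased cube \cite{Fil16}, and later for the symmetric group \cite{Fil21}. Dinur, Filmus and Harsha \cite{DFH} extended the result on the biased cube to higher degrees. These theorems give distance $O(\epsilon)$ with unspecified constants. To our knowledge, Conjectures 9.1 and 9.2 of \cite{RS}, in which the coordinates are arbitrary, have remained open.

Our arguments have the following precedents. Exchanging coordinates between two independent samples is the basis of the direct sum tests in \cite{DG,WYZ}, and the projection that we use is the one in the product test of Harrow and Montanaro \cite{HM}. Comparing an even function with its absolute value is in the spirit of Lata{\l}a and Oleszkiewicz \cite{LO} and of \cite{JOW}. The plan of first finding an integer-valued linear approximation, and then turning it into an OR, follows \cite{Fil21}. We carry out both steps differently.

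\section{Formal Statement of Our Results}\label{sec:results}

Our first theorem is the sharp form of the main theorem of \cite{RS}.

\begin{theorem}\label{thm:sum}
Let $X_1,\dots,X_n$ be independent square-integrable random variables. Let their sum $S$ have mean $E$ and variance $V$, with $V+E^2>0$. Then
\begin{equation}\label{eq:main}
\sum_{i<j}\Var X_i\cdot\Var X_j\le4\,(V+E^2)\,\Var|S| .
\end{equation}
In particular, if $X_k$ has the largest variance, then
\begin{equation}\label{eq:main8}
\Var|S|\ge\frac{V\cdot\Var\sum_{i\ne k}X_i}{8\,(V+E^2)} .
\end{equation}
\end{theorem}

The second is the sharp form of \cite[Corollary 4.1]{RS}.

\begin{theorem}\label{thm:dict}
Let $f$ be a non-constant Boolean function on $\Omega$, and let $k$ maximize $\|f_k\|$.
\begin{enumerate}
\item[(a)] If $W(f)\le\epsilon\cdot\Var f$, then $\|f-f_k-\E f\|^2\le(8-2\Var f)\,\epsilon\le8\epsilon$.
\item[(b)] If $\E f=\mu$ is fixed and $W(f)\to0$, then, uniformly in $n$ and $\Omega$,
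\[
\|f-f_k-\E f\|^2\le\Bigl(\frac{2}{1-|\mu|}+o(1)\Bigr)W(f).
\]
\end{enumerate}
\end{theorem}

The third removes the dependence on the variance.

\begin{theorem}\label{thm:or}
There is an absolute constant $C$ such that the following holds. If $f$ is a Boolean function on $\Omega$ with $W(f)\le\epsilon$, then some $g\in\G$ satisfies
\[
\|f-g\|^2\le\min\{14\epsilon,\ 2\epsilon+C\epsilon^2\}.
\]
\end{theorem}

For $\Omega_j=\{\pm1\}^{I_j}$ this is Conjecture 9.2 of \cite{RS}, with $K=14$. Their Conjecture 9.1, which allows any Boolean function in place of OR and AND, follows. For sums of random variables we obtain a description of $\Var|S|$ up to a constant factor.

\begin{corollary}\label{cor:sum}
Let $S$ be a sum of independent square-integrable random variables $X_1,\dots,X_n$, and let $m=\E|S|$. Then
\[
\Var|S|\le\inf_{g\in\G}\|S-m\,g(X_1,\dots,X_n)\|^2\le23\Var|S| .
\]
\end{corollary}

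Finally, the constants are tight in the following sense.

\begin{lemma}\label{lem:tight}
\begin{enumerate}
\item[(a)] The constants $4$ and $8$ in Theorem \ref{thm:sum} are optimal, already for $n=2$.
\item[(b)] In Theorem \ref{thm:dict}, the bound $8\epsilon$ cannot be replaced by $K\epsilon$ with $K<8$. The constant $2/(1-|\mu|)$ is optimal for every $\mu\in(-1,1)$.
\item[(c)] In Theorem \ref{thm:or}, one cannot take $C<4/\pi$, even for small $\epsilon$. One cannot replace $14$ by a constant smaller than $2\pi/(\pi-2)$.
\end{enumerate}
\end{lemma}

\section{High-Level Outline of the Proof}\label{sec:outline}

In \cite{RS} the Boolean statement is deduced from the statement about sums. We go in the opposite direction, and start from an inequality between the components of a Boolean function.

\begin{lemma}\label{lem:swap}
Every Boolean function $f$ on $\Omega$ satisfies
\begin{equation}\label{eq:swap}
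\sum_{i<j}\bigl\|\E f\cdot f_{ij}-f_if_j\bigr\|^2\le\sum_{A\ne\emptyset}\bigl(2-2^{2-|A|}\bigr)\|f_A\|^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:pairs}
\sum_{i<j}\|f_i\|^2\|f_j\|^2\le2\bigl(1+(\E f)^2\bigr)W(f).
\end{equation}
\end{lemma}

The idea is as follows. Take independent samples $x,x'$. If $f$ is nearly linear, then $f(x)+f(x')$ hardly changes when some coordinates are exchanged between $x$ and $x'$. The same is then true of its absolute value, which is $1+f(x)f(x')$. But exchanging $x_i$ with $x_i'$ changes the sign of the product $(f_i(x_i)-f_i(x_i'))(f_j(x_j)-f_j(x_j'))$, and this forces the left side of \eqref{eq:swap} to be small.

Theorem \ref{thm:dict} follows directly from the lemma, and Theorem \ref{thm:sum} follows by applying it to $\sign S$.

Theorem \ref{thm:or} rests on two further lemmas, which are easier to state for $\{0,1\}$-valued functions. An \emph{integer sum} is a function
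\[
\ell=z+\xi_1(x_1)+\dots+\xi_n(x_n),\qquad z\in\Z,\quad\xi_i\colon\Omega_i\to\{0,1\}.
\]

\begin{lemma}\label{lem:round}
Let $F\colon\Omega\to\{0,1\}$ have $\eta=W(F)\le1/28$. Then there is an integer sum $\ell$ with
\[
\|F-\ell\|^2\le6\eta\qquad\text{and}\qquad\|F-\ell\|^2\le2\eta+O(\eta^2).
\]
\end{lemma}

\begin{lemma}\label{lem:integer}
Let $\ell$ be an integer sum with $\theta=\frac12\E[\ell(\ell-1)]<7/32$. Then there is $G\colon\Omega\to\{0,1\}$ with $1-2G\in\G$ and
\[
\Pr\bigl[G\ne\one_{\ell\ge1}\bigr]\le\theta .
\]
\end{lemma}

Lemma \ref{lem:round} is proved by rounding each $F_i$ modulo $1$. The rounding errors of different coordinates cannot cancel, because the characteristic function of the linear part of $F$ factorizes. Lemma \ref{lem:integer} loses no constant factor, and this lets us keep the optimal constant $2$.

\section{Proofs}\label{sec:proofs}

\subsection{Exchanging coordinates: proof of Lemma \ref{lem:swap}}

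We work in $L^2(\Omega\times\Omega)$, with variables $(x,x')$. For $T\subseteq[n]$, let $\tau_T$ exchange $x_i$ and $x_i'$ for all $i\in T$. These maps form a group and preserve the measure. Hence
\[
PH=2^{-n}\sum_{T\subseteq[n]}H\circ\tau_T
\]
is the orthogonal projection onto the functions that are invariant under every $\tau_T$. Let $\D(H)=\|H-PH\|^2$ be the squared distance from $H$ to this subspace. Since $|PH|$ is invariant,
\[
\D(|H|)\le\bigl\||H|-|PH|\bigr\|^2\le\D(H).
\]
Take $H=f(x)+f(x')$ and $\Pi=f(x)f(x')$. As $f$ is Boolean, $|H|=1+\Pi$. Constants are invariant, so
\begin{equation}\label{eq:contract}
\D(\Pi)\le\D(H).
\end{equation}

\emph{The right side.} For $A\ne\emptyset$ we have
\[
P\bigl[f_A(x)+f_A(x')\bigr]=2^{1-|A|}\sum_{B\subseteq A}f_A(x_B,x'_{A\setminus B}).
\]
The functions $f_A(x_B,x'_{A\setminus B})$, over all pairs $B\subseteq A$, belong to different subsets of the $2n$ independent variables. They are therefore orthogonal, and each has norm $\|f_A\|$. It follows that
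\[
\D(H)=\|H\|^2-\|PH\|^2=\sum_{A\ne\emptyset}\bigl(2-2^{2-|A|}\bigr)\|f_A\|^2 .
\]

\emph{The left side.} Put $\mu=\E f$, $b_{ij}=\mu f_{ij}-f_if_j$ and $\beta=\sum_{i<j}\|b_{ij}\|^2$. Each $b_{ij}$ has mean zero in each of its two variables. Consider the test function
\[
\Phi=\sum_{i<j}\Bigl(b_{ij}(x_i,x_j)-b_{ij}(x_i',x_j)-b_{ij}(x_i,x_j')+b_{ij}(x_i',x_j')\Bigr).
\]
Its $4\binom n2$ terms are orthogonal, so $\|\Phi\|^2=4\beta$. The bracket indexed by $i,j$ changes sign under $\tau_{\{i\}}$, so $P\Phi=0$. Moreover,
\[
\E\bigl[\Pi\,b_{ij}(x_i,x_j)\bigr]=\mu\langle f_{ij},b_{ij}\rangle,\qquad
\E\bigl[\Pi\,b_{ij}(x_i,x_j')\bigr]=\langle f_if_j,b_{ij}\rangle,
\]
and the same holds with $x$ and $x'$ interchanged. Thus
\[
2\beta=\langle\Pi,\Phi\rangle=\langle\Pi-P\Pi,\Phi\rangle\le\sqrt{\D(\Pi)}\cdot2\sqrt\beta .
\]
So $\beta\le\D(\Pi)$, and \eqref{eq:contract} gives \eqref{eq:swap}.

For \eqref{eq:pairs}, let $W_2=\sum_{i<j}\|f_{ij}\|^2$. The coefficient $2-2^{2-|A|}$ is $0$ for $|A|=1$, is $1$ for $|A|=2$, and is always less than $2$. Hence $\beta\le2W(f)-W_2$. By independence, $\|f_if_j\|=\|f_i\|\|f_j\|$. The triangle inequality and Cauchy--Schwarz now give
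\[
\Bigl(\sum_{i<j}\|f_i\|^2\|f_j\|^2\Bigr)^{1/2}\le|\mu|\sqrt{W_2}+\sqrt{2W(f)-W_2}\le\sqrt{1+\mu^2}\,\sqrt{2W(f)} .\tag*{\qed}
\]

\subsection{Approximation by one coordinate: proof of Theorem \ref{thm:dict}}

We use the following observation twice. If $w_1,\dots,w_n\ge0$ and $w_k$ is the largest, then
\begin{equation}\label{eq:largest}
\Bigl(\sum_iw_i\Bigr)\Bigl(\sum_{i\ne k}w_i\Bigr)=\Bigl(\sum_iw_i\Bigr)^2-w_k\sum_iw_i\le\Bigl(\sum_iw_i\Bigr)^2-\sum_iw_i^2=2\sum_{i<j}w_iw_j .
\end{equation}

Write $\mu=\E f$, $v=\Var f=1-\mu^2$, $W=W(f)$, $w_i=\|f_i\|^2$ and $R=\sum_{i\ne k}w_i$. Then $\sum_iw_i=v-W$, and the quantity to be bounded is
\[
\Delta=\|f-f_k-\mu\|^2=R+W=v-w_k .
\]

(a) By \eqref{eq:largest} and \eqref{eq:pairs}, $R(v-W)\le(8-4v)W$. Since $R\le v$,
\[
\Delta v=R(v-W)+(R+v)W\le(8-2v)W\le(8-2v)\,\epsilon v .
\]

(b) Regard $f$ as a function of two coordinates, namely $x_k$ and the tuple of all the others. Its two first-level components then have squared norms $w_k$ and at least $R$. Its mixed component has squared norm at most $W$. For two coordinates, \eqref{eq:swap} reads $\|\mu f_{12}-f_1f_2\|\le\|f_{12}\|$. Therefore $w_kR\le(1+|\mu|)^2W$, that is,
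\[
(v-\Delta)(\Delta-W)\le(1+|\mu|)^2\,W .
\]
By (a), $\Delta\le8W/v\to0$. Hence $\Delta\le\bigl(1+(1+|\mu|)^2/v+o(1)\bigr)W$, and $1+(1+|\mu|)^2/v=2/(1-|\mu|)$. \qed

\subsection{From Boolean functions to sums: proof of Theorem \ref{thm:sum}}

Inequality \eqref{eq:main} is homogeneous, so we may assume that $\E|S|=1$. Put $\delta=\Var|S|$, so that $V+E^2=1+\delta$. Let $f=\sign S$, viewed as a Boolean function of the coordinates $X_1,\dots,X_n$. Then
\[
\|S-f\|^2=\delta,\qquad\langle S-f,f\rangle=0 .
\]
Write $\mu=\E f$, $W=W(f)$ and $\bar X_i=X_i-\E X_i$, and set
\[
b=\mu-E,\qquad d_i=\bar X_i-f_i,\qquad m_i=\tfrac12(\bar X_i+f_i),\qquad t^2=\sum_i\|d_i\|^2 .
\]
Since $S-f=-b+\sum_id_i-\sum_{|A|\ge2}f_A$, the two identities above become
\begin{equation}\label{eq:two}
b^2+t^2+W=\delta,\qquad\sum_i\langle d_i,f_i\rangle=W+b\mu .
\end{equation}
We have $m_i=f_i+d_i/2$ and $\sum_i\|f_i\|^2=1-\mu^2-W$. So the second identity gives
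\begin{equation}\label{eq:M}
M:=\sum_i\|m_i\|^2=1-\mu^2+b\mu+t^2/4 .
\end{equation}

Let $Q=\sum_{i<j}\bar X_i\bar X_j$ and $Q'=\sum_{i<j}f_if_j$. Then $\|Q\|^2$ is the left side of \eqref{eq:main}, and $\|Q'\|^2$ is the left side of \eqref{eq:pairs}. Since $\bar X_i\bar X_j-f_if_j=d_im_j+m_id_j$, orthogonality and independence give
\[
\|Q-Q'\|^2=\sum_{i<j}\|d_im_j+m_id_j\|^2\le2\sum_{i\ne j}\|d_i\|^2\|m_j\|^2\le2Mt^2 .
\]
Combining this with \eqref{eq:pairs},
\[
\|Q\|\le t\sqrt{2M}+\sqrt W\sqrt{2+2\mu^2}.
\]
Now apply Cauchy--Schwarz, and then \eqref{eq:M} and \eqref{eq:two}:
\begin{align*}
\|Q\|^2&\le(t^2+W)(2M+2+2\mu^2)\\
&=(\delta-b^2)\bigl(4+2b\mu+t^2/2\bigr)\\
&\le(\delta-b^2)\bigl(4+2|b|+\delta/2\bigr)\\
&\le4\delta+\bigl(2|b|\delta-4b^2\bigr)+\delta^2/2\\
&\le4\delta+\tfrac34\delta^2 .
\end{align*}
This is at most $4\delta(1+\delta)$, which proves \eqref{eq:main}. Inequality \eqref{eq:main8} follows from \eqref{eq:largest} with $w_i=\Var X_i$. \qed

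\subsection{Rounding to an integer sum: proof of Lemma \ref{lem:round}}\label{sub:round}

\emph{The construction.} Let $d(t)$ be the distance from $t$ to $\Z$. For each $i$, the function $a\mapsto\E\,d(F_i-a)^2$ is continuous and periodic. Let $u_i$ be its minimum, attained at $a_i$, and put $u=\sum_iu_i$. Define
\[
Z_i=\lfloor F_i-a_i+\tfrac12\rfloor,\qquad r_i=F_i-a_i-Z_i\in[-\tfrac12,\tfrac12).
\]
Then $\E r_i^2=u_i$. Minimality gives $u_i\le\E\,d(F_i-a_i-\E r_i)^2\le\Var r_i$, so $\E r_i=0$.

The function $F_i$ takes values in $[-\E F,1-\E F]$, an interval of length $1$. So $Z_i$ takes values in a set of two consecutive integers, and $\ell=z+\sum_iZ_i$ is an integer sum for every $z\in\Z$. Choose $z$ so that
\[
r=F-\ell\qquad\text{has mean}\qquad c\in[-\tfrac12,\tfrac12].
\]
The first-level components of $r$ are the $r_i$, and its higher components are those of $F$. Thus
\begin{equation}\label{eq:rnorm}
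\|r\|^2=c^2+u+\eta .
\end{equation}
As $r$ is integer-valued, $|c|\le\E|r|\le\|r\|^2$. Hence
\begin{equation}\label{eq:c}
|c|(1-|c|)\le u+\eta .
\end{equation}

\emph{The first bound.} Let $L=\E F+\sum_jF_j$. Then $\E\,d(L)^2\le\|L-F\|^2=\eta$. The function $t\mapsto\cos(2\pi\sqrt t)$ is decreasing and convex on $[0,\frac14]$, because its derivative is $-2\pi^2\sin(s)/s$ with $s=2\pi\sqrt t\in[0,\pi]$. By Jensen's inequality,
\[
\E\cos(2\pi L)=\E\cos\bigl(2\pi\,d(L)\bigr)\ge\cos(2\pi\sqrt\eta).
\]
On the other hand, $\cos(2\pi t)=1-2\sin^2(\pi d(t))\le1-8d(t)^2$, so
\[
\bigl|\E e^{2\pi\mathrm iF_j}\bigr|=\max_a\E\cos\bigl(2\pi(F_j-a)\bigr)\le1-8u_j\le e^{-8u_j}.
\]
The $F_j$ are independent, and therefore
\[
\cos(2\pi\sqrt\eta)\le\bigl|\E e^{2\pi\mathrm iL}\bigr|\le e^{-8u}.
\]
The function $-\log\cos s$ has nonnegative Taylor coefficients, so $-s^{-2}\log\cos s$ increases on $(0,\pi/2)$. Also $\cos(2\pi/\sqrt{28})>0.37>1/e$. For $\eta\le1/28$ it follows that $8u\le28\eta$, that is,
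\begin{equation}\label{eq:u}
u\le\tfrac72\eta .
\end{equation}
So $u+\eta\le9/56<0.21\cdot0.79$, and \eqref{eq:c} gives $|c|<0.21$. Using \eqref{eq:c} again, $c^2\le\frac{21}{79}(u+\eta)$. Now \eqref{eq:rnorm} yields $\|r\|^2\le\frac{100}{79}\cdot\frac92\eta\le6\eta$.

\emph{The second bound.} By \eqref{eq:c} and \eqref{eq:u}, both $|c|$ and $u$ are $O(\eta)$. The function $r$ is integer-valued, while its first-level components are at most $\frac12$ in absolute value. This suggests that they can carry only about half of its weight.

\begin{claim}\label{cla:half}
$\|r\|^2\ge2u-O(\eta^2)$.
\end{claim}

We prove the claim in Section \ref{sec:technical}. Together with \eqref{eq:rnorm} it gives $u\le\eta+O(\eta^2)$, and then $\|r\|^2\le2\eta+O(\eta^2)$. \qed

\subsection{From an integer sum to an OR or an AND: proof of Lemma \ref{lem:integer}}

Replacing $\ell$ by $1-\ell$ gives another integer sum. It preserves $\theta$ and complements $\one_{\ell\ge1}$, so we may make this replacement whenever it is convenient. Let $m=\E\ell$.

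Suppose first that $m\le0$. For integers $\ell$ we have $\max\{-\ell,0\}\le\ell(\ell-1)/2$, so
\[
\Pr[\ell\ge1]\le\E\max\{\ell,0\}\le\E\max\{-\ell,0\}\le\theta,
\]
and $G=0$ works. The case $m\ge1$ is symmetric.

Now let $0<m<1$. Then $\ell=\sum_i\xi_i-j$ with $0\le j\le n-1$. Order the coordinates so that the numbers $p_i=\E\xi_i$ are nonincreasing, and put $p=p_{j+1}$. Passing to $1-\ell=\sum_i(1-\xi_i)-(n-1-j)$ replaces $p$ by $1-p$, so we may assume that $p\le\frac12$. Write
\[
\ell=T-U,\qquad T=\sum_{i>j}\xi_i,\qquad U=\sum_{i\le j}(1-\xi_i).
\]
The variables $T$ and $U$ are independent. Let $\nu=\E U$ and $\lambda=\E T=\nu+m$. We take $G=\one_{T\ge1}$, which is an OR.

First we show that $\nu<\frac12$. We have $p_i\ge p$ for $i\le j$, and $1-p_i\ge1-p$ for $i>j$. Therefore
\[
\Var\ell=\sum_ip_i(1-p_i)\ge p\nu+(1-p)\lambda\ge\nu+m/2 .
\]
So $\frac7{16}>2\theta=\Var\ell+m^2-m\ge\nu-\frac1{16}$, as required.

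The functions $G$ and $\one_{\ell\ge1}$ differ exactly when $1\le T\le U$. With $q=\Pr[T=1]$, this has probability at most
\[
q\Pr[U\ge1]+\Pr[U\ge2]\le q\nu+\E\tbinom U2 .
\]
On the other hand, $\ell(\ell-1)/2=\binom T2+\binom U2+U(1-T)$, so
\[
\theta=\E\tbinom T2+\E\tbinom U2+\nu(1-\lambda).
\]
It remains to show that $\nu(q+\lambda-1)\le\E\binom T2$. Since $p_i\le\frac12$ for $i>j$,
\[
q\le\Pr[T\text{ is odd}]=\tfrac12-\tfrac12\prod_{i>j}(1-2p_i)\le\tfrac12 .
\]
Hence $q\le\Pr[T\ne1]\le\E(T-1)^2=2\E\binom T2-\lambda+1$. So $q+\lambda-1\le2\E\binom T2$, and $0\le\nu<\frac12$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:or} and Corollary \ref{cor:sum}}

\begin{proof}[Proof of Theorem \ref{thm:or}]
One of the constants $g=\pm1$ has $\|f-g\|^2\le2$. If $\epsilon>1/7$, this is less than both $14\epsilon$ and $98\epsilon^2$, and we are done.

Otherwise let $F=(1-f)/2$, so that $\eta=W(F)\le\epsilon/4\le1/28$. Let $\ell$ be given by Lemma \ref{lem:round}. For $F\in\{0,1\}$ and $\ell\in\Z$,
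\[
(F-\ell)^2\ge\bigl|F-\one_{\ell\ge1}\bigr|+\tfrac12\ell(\ell-1).
\]
Indeed, equality holds for $\ell\in\{0,1\}$. For $\ell\ge2$ we have $(\ell-1)^2\ge\ell(\ell-1)/2$ and $\ell^2\ge1+\ell(\ell-1)/2$. The case $\ell\le-1$ is symmetric. Taking expectations,
\[
\Pr\bigl[F\ne\one_{\ell\ge1}\bigr]+\theta\le\|F-\ell\|^2\le\tfrac6{28}<\tfrac7{32}.
\]
So Lemma \ref{lem:integer} applies, and it gives $G$ with $\Pr[F\ne G]\le\|F-\ell\|^2$. For $g=1-2G\in\G$ we conclude that
\[
\|f-g\|^2=4\Pr[F\ne G]\le\min\{6\epsilon,\ 2\epsilon+O(\epsilon^2)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
The lower bound holds because $|S-mg|\ge\bigl||S|-m\bigr|$. For the upper bound, let $f=\sign S$ and $\delta=\Var|S|=\|S-mf\|^2$. As $S$ is linear, $m^2W(f)\le\delta$. Theorem \ref{thm:or} gives $g\in\G$ with $\|mf-mg\|^2\le14\delta$. Hence $\|S-mg\|^2\le(1+\sqrt{14})^2\delta\le23\delta$.
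\end{proof}

\section{Proofs of technical claims}\label{sec:technical}

\subsection{A pointwise inequality}

\begin{claim}\label{cla:point}
For all integers $k,N\ge0$ and all real $b\ge0$,
\[
k(N+b)-k^2\le\tbinom N2+Nb+b^4/9 .
\]
\end{claim}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$.
\begin{enumerate}
\item Let $N=0$. The maximum of $t-t^4/9$ is $\frac34(9/4)^{1/3}<1$. Taking $t=b/k$ gives $kb-k^2\le b^4/(9k^2)\le b^4/9$.
\item Let $N=1$. The left side is at most $b+(k-1)b-(k-1)^2$, which is at most $b+b^4/9$ by the previous case.
\item Let $N\ge2$. The left side is at most $(N+b)^2/4=N^2/4+Nb/2+b^2/4$. Here $N^2/4\le\binom N2$, and $b^2/4\le b+b^4/9\le Nb/2+b^4/9$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The first level of the error: proof of Claim \ref{cla:half}}

We keep the notation of Section \ref{sub:round}. Thus $r$ is integer-valued, $\E[r\mid x_i]=c+r_i$, $|r_i|\le\frac12$, $\E r_i=0$, and both $u=\sum_i\E r_i^2$ and $|c|$ are $O(\eta)$. We test $r$ against a sum of truncations of the functions $4r_i$. Define
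\[
J_i=\sign(r_i)\,\one_{|r_i|>1/4},\qquad B_i=4r_i\,\one_{|r_i|\le1/4},
\]
and let $J=\sum_iJ_i$, $B=\sum_iB_i$ and $N=\sum_i|J_i|$. Put
\[
p=\E N\le16u,\qquad s=\sum_i\E B_i^2\le16u .
\]
Since $\E r_i=0$, we have $\E B_i=-4\E[r_i|J_i|]$, and therefore $\sum_i|\E B_i|\le2p$.

Pointwise, $r_i(J_i+B_i)\ge2r_i^2+B_i^2/8$. Consequently
\begin{equation}\label{eq:lower}
\E\bigl[r(J+B)\bigr]=\sum_i\E\bigl[(c+r_i)(J_i+B_i)\bigr]\ge2u+\frac s8-3p|c| .
\end{equation}
In the other direction, $|J|\le N$, so Claim \ref{cla:point} with $k=|r|$ and $b=|B|$ gives
\begin{equation}\label{eq:upper}
\E\bigl[r(J+B)\bigr]\le\|r\|^2+\E\tbinom N2+\E\bigl[N|B|\bigr]+\tfrac19\E B^4 .
\end{equation}
We bound the last three terms.
\begin{enumerate}
\item By independence, $\E\binom N2\le p^2/2$.
\item Since $J_iB_i=0$, we have $|J_i||B|=|J_i||B-B_i|$, and the two factors on the right are independent. Also $\E|B-B_i|\le\sqrt s+2p$. Hence $\E[N|B|]\le p\sqrt s+2p^2$.
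\item Expand $\E B^4$. The diagonal terms contribute at most $s$, because $|B_i|\le1$. Each other term is a product of at least two moments $\E B_i^a$ with distinct indices. For $a=1,2,3$ we have $\sum_i|\E B_i^a|\le\max\{2p,s\}=O(\eta)$. Hence $\E B^4\le s+O(\eta^2)$.
\end{enumerate}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we get
\[
\|r\|^2\ge2u+\frac s{72}-p\sqrt s-O(\eta^2).
\]
Finally, $s/72-p\sqrt s\ge-18p^2$, and $p^2=O(\eta^2)$. \qed

\section{Tightness of results}\label{sec:tight}

We prove the three parts of Lemma \ref{lem:tight}. For $p=2^{-m}$, the OR of two events of probability $p$ is the two-tribes example of \cite{RS}.

\subsection{Tightness of Theorem \ref{thm:sum}}

Let $\xi_1,\xi_2$ be independent Bernoulli variables with mean $p$, and let $X_i=\frac12-2\xi_i$. Then $|S|=3$ with probability $p^2$, and $|S|=1$ otherwise. Therefore
\[
\Var|S|=4p^2(1-p^2),\qquad V+E^2=1+8p^2,\qquad\Var X_i=4p(1-p).
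\]
As $p\to0$, the ratio between the two sides tends to $1$ in both \eqref{eq:main} and \eqref{eq:main8}.

\subsection{Tightness of Theorem \ref{thm:dict}}

Let $\xi_1,\xi_2$ be independent Bernoulli variables with means $a$ and $p$, where $0<p\le a<1$, and let $f=2(1-\xi_1)(1-\xi_2)-1$. Then
\[
\|f_1\|^2=4a(1-a)(1-p)^2,\qquad\|f_2\|^2=4p(1-p)(1-a)^2,\qquad W(f)=4a(1-a)p(1-p).
\]
So the best coordinate is the first, and $\|f-f_1-\E f\|^2=\|f_2\|^2+W(f)=W(f)/a$.

If $a=p\to0$, then $\Var f=(8+o(1))p$, and this distance is $(8+o(1))\,W(f)/\Var f$. Next, fix $\mu\in[0,1)$, let $p\to0$, and choose $a$ so that $\E f=\mu$. Then $W(f)\to0$ and $1/a\to2/(1-\mu)$. For negative $\mu$, negate $f$.

\subsection{Tightness of Theorem \ref{thm:or}}

Let the first coordinate be a Bernoulli variable $\xi$ with mean $p\in(0,1]$. Let the other coordinates be $t$ uniform bits, with $t$ odd, and let $M$ be their majority. Take
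\[
f=1-\xi+\xi M=1-\xi+pM+(\xi-p)M .
\]
Then $W(f)=p^2W(M)+p(1-p)$. It is standard that $W(M)\to1-2/\pi$ as $t\to\infty$ \cite[Chapter 5]{OD}. So $W(f)$ tends to $\epsilon_p=p-2p^2/\pi$.

On the event $\xi=1$, every $g\in\G$ has the form $\pm(1-2\cdot\one_K)$, where $K$ is a subcube or is empty. If $K$ has codimension $j$, then $|\E[M\one_K]|\le2^{-j}$. For each fixed $j$ we also have $\E[M\one_K]\to0$ as $t\to\infty$. Hence $\E[Mg\mid\xi=1]\to0$ uniformly in $g$, and
\[
\min_{g\in\G}\|f-g\|^2\ge2p-o(1).
\]
Now $2p=2\epsilon_p+\frac4\pi p^2\ge2\epsilon_p+\frac4\pi\epsilon_p^2$, and $\epsilon_p\to0$ as $p\to0$. This shows that $C\ge4/\pi$. At $p=1$ the ratio $2p/\epsilon_p$ equals $2\pi/(\pi-2)$. \qed

\section{Conjectures and extensions}\label{sec:open}

The constant $14$ in Theorem \ref{thm:or} is not claimed to be optimal. The proof gives $6$ for $\epsilon\le1/7$, and $14$ comes from using a constant function for all larger $\epsilon$. We expect that majority is the worst case, but we have not been able to prove it.

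\begin{conjecture}
For every Boolean function $f$ on a product space,
\[
\inf_{g\in\G}\|f-g\|^2\le\frac{2\pi}{\pi-2}\,W(f).
\]
\end{conjecture}

A second question concerns \eqref{eq:pairs}. For two coordinates, \eqref{eq:swap} gives the factor $(1+|\E f|)^2$ in place of $2(1+(\E f)^2)$. The two factors agree to first order as $|\E f|\to1$, which is the regime that determines the constant $8$. We do not know whether the smaller factor is valid for every $n$.

\begin{thebibliography}{99}

\bibitem{DFH} I.~Dinur, Y.~Filmus and P.~Harsha. Sparse juntas on the biased hypercube. \emph{TheoretiCS}, Article 18, 2024. arXiv:1711.09428.

\bibitem{DG} I.~Dinur and K.~Golubev. Direct sum testing: the general case. arXiv:1904.12747, 2019.

\bibitem{Fil16} Y.~Filmus. Friedgut--Kalai--Naor theorem for slices of the Boolean cube. \emph{Chicago Journal of Theoretical Computer Science}, 2016.

\bibitem{Fil21} Y.~Filmus. Boolean functions on $S_n$ which are nearly linear. \emph{Discrete Analysis}, 2021:25. arXiv:2107.07833.

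\bibitem{FKN} E.~Friedgut, G.~Kalai and A.~Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Advances in Applied Mathematics}, 29(3):427--437, 2002.

\bibitem{HM} A.~W.~Harrow and A.~Montanaro. Testing product states, quantum Merlin--Arthur games and tensor optimization. \emph{Journal of the ACM}, 60(1), 2013.

\bibitem{JOW} J.~Jendrej, K.~Oleszkiewicz and J.~O.~Wojtaszczyk. On some extensions of the FKN theorem. \emph{Theory of Computing}, 11(18):445--469, 2015.

\bibitem{LO} R.~Lata{\l}a and K.~Oleszkiewicz. On the best constant in the Khinchin--Kahane inequality. \emph{Studia Mathematica}, 109(1):101--104, 1994.

\bibitem{Nayar} P.~Nayar. FKN theorem on the biased cube. arXiv:1311.3179, 2013.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{RS} A.~Rubinstein and M.~Safra. Boolean functions whose Fourier transform is concentrated on pairwise disjoint subsets of the input. arXiv:1512.09045, 2015.

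\bibitem{WYZ} A.~Westover, E.~Yu and K.~Zheng. New direct sum tests. arXiv:2409.10464, 2024.

\bibitem{WF} Y.~Wu and L.~Feng. Rigidity and stability for biased cross-intersecting families. arXiv:2607.26871, 2026.

\bibitem{Yu} L.~Yu. On the $\Phi$-stability and related conjectures. arXiv:2104.08740, 2021.

\end{thebibliography}

\end{document}
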